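\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide,enumitem}
\usepackage[scr=boondoxo]{mathalfa}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\caph}{\mathrm{Cap}^{\mathrm{hom}}}
\newcommand{\De}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
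\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfE}{\mathbf E}
\newcommand{\sff}{\mathsf f}
\newcommand{\hg}{\mathscr g}
\newcommand{\hh}{\mathscr h}

\begin{document}

\title[Hard wall repulsion on percolation clusters]{Hard wall repulsion for the Gaussian free field on percolation clusters and in general random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Gaussian free field with random conductances on $\bbZ^d$, $d\ge3$, and the event that it is non-negative on the blow-up of a bounded domain. We obtain the quenched decay rate of this event, the profile of the conditioned field and its local limit in three situations: uniformly elliptic ergodic conductances without any mixing, i.i.d.\ conductances that are only bounded from below, and the infinite cluster of Bernoulli percolation for every $p\in(p_c,1)$. On the cluster the speed is $N^{d-2}(\log N)^2$, as conjectured by Chiarini and Pasqui. The constant is the homogenized capacity divided by the exponential rate of the tail of the resistance to infinity, and we prove that this rate exists. We also bound the repulsion height for every supercritical i.i.d.\ law. For conductances with a polynomial tail at zero, we show that the capacity is replaced by the energy of a singular semilinear equation.
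\end{abstract}

\maketitle

\section{Introduction}

An interface that has to stay above a wall moves away from it, to leave room for its own downward fluctuations. This article is about the size of this effect, called entropic repulsion, for the Gaussian free field (GFF) in a disordered medium of dimension $d\ge3$.

For the homogeneous field, the phenomenon was observed in \cite{LM}. Bolthausen, Deuschel and Zeitouni \cite{BDZ} showed that positivity on a box of side $N$ has an exponential cost of order $N^{d-2}\log N$ and lifts the field to height of order $\sqrt{\log N}$. Deuschel and Giacomin \cite{DG} proved that, seen from this height, the field is again a GFF. Random walls were treated in \cite{BG} and general stationary Gaussian fields in \cite{FFM}. Recently, Li and Shi \cite{LS} described the critical window of wall heights for the homogeneous field.

Chiarini and Pasqui \cite{CP} extended the results of \cite{BDZ,DG} to random conductances that are bounded, uniformly elliptic and sufficiently mixing. To our knowledge this is the strongest result available for bond disorder. Their Remark~6.4 raises three questions. First, they expect that some decorrelation of the environment is needed. Second, they suggest that the upper bound on i.i.d.\ conductances might be removed. Third, they conjecture that on the supercritical percolation cluster the cost has order $N^{d-2}(\log N)^2$, and they ask for matching constants and for the pathwise behavior. We settle these three questions. In particular, no decorrelation is needed.
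\medskip

We turn to the model. Let $\bbQ$, with expectation $\bfE$, be the law of conductances $\omega=(\omega_e)$ on the nearest-neighbor edges of $\bbZ^d$, $d\geq3$. We always assume one of the following.
\begin{itemize}
\item[(E)] $\bbQ$ is stationary and ergodic, and $0<\lambda\le\omega_e\le\Lambda<\infty$.
\item[(I)] The $\omega_e$ are i.i.d.\ with values in $[0,\infty)$, and $\bbQ[\omega_e>0]>p_c$, the critical parameter of bond percolation.
\end{itemize}
An edge is \emph{open} if $\omega_e>0$, and $\cC$ is the infinite open cluster. Let $g$ be the Green function of $\cC$, normalized by $\sum_y\omega_{x,y}(g(x,z)-g(y,z))=\IND_{\{x=z\}}$. Under $\bbP^\omega$, the field $(\varphi_x)_{x\in\cC}$ is centered Gaussian with covariance $g$. Its variance $\sigma_x^2=g(x,x)$ is the effective resistance from $x$ to infinity, and we put $\sigma_x=\infty$ for $x\notin\cC$.

At large distances $g$ is asymptotic to the Green function $\hg$ of an operator $-\nabla\cdot a\nabla$, with $a$ constant and positive definite, see \eqref{eq:G2}. We write $\bfD(v)=\int\nabla v\cdot a\nabla v$, and $\caph(V)$ and $\hh_V$ for the corresponding capacity and equilibrium potential of $V\subseteq\bbR^d$. As in \cite{CP}, $V$ is a non-empty bounded open set that is \emph{strongly regular}: the Brownian motion associated with $a$ enters $V$ immediately from every point of $\partial V$. Set
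\[
V_N=(NV)\cap\cC,\qquad \cW_N^+=\{\varphi\ge0\text{ on }V_N\},\qquad u_N(x)=\bbE^\omega[\varphi_x\,|\,\cW_N^+].
\]

\begin{theorem}\label{thm:main}
Consider any of the following three cases.
\begin{itemize}
\item[(a)] Assumption {\rm(E)} holds. Put $\overline g=\esssup\sigma_0^2$ and $\ell_N=\sqrt{4\overline g\log N}$.
\item[(b)] The conductances are i.i.d.\ with values in $[\lambda,\infty)$, $\lambda>0$. Define $\overline g$ and $\ell_N$ as in {\rm(a)}.
\item[(c)] The conductances are i.i.d.\ Bernoulli with parameter $p\in(p_c,1)$. Then the limit
\begin{equation}\label{eq:kappa}
\kappa=-\lim_{t\to\infty}\frac1t\log\bbQ[t\le\sigma_0^2<\infty]
\end{equation}
exists and belongs to $(0,\infty)$. Put $\ell_N=\sqrt{2/\kappa}\,\log N$.
\end{itemize}
Then, for $\bbQ$-a.e.\ $\omega$,
\begin{itemize}
\item[i)] $\displaystyle\lim_{N\to\infty}\frac1{N^{d-2}\ell_N^2}\log\bbP^\omega[\cW_N^+]=-\frac12\caph(V)$,
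\item[ii)] $\displaystyle\lim_{N\to\infty}\sup_{x\in\cC}\Big|\frac{u_N(x)}{\ell_N}-\hh_V(x/N)\Big|=0$,
\item[iii)] for each $x_0\in\cC$, the law of $\varphi-u_N(x_0)$ under $\bbP^\omega[\,\cdot\,|\,\cW_N^+]$ converges weakly to $\bbP^\omega$.
\end{itemize}
\end{theorem}

Case (a) is \cite[Theorem 1.1]{CP} with the mixing assumption removed. Case (b) requires no moment of the conductances. In case (c), statement i) reads
\[
\log\bbP^\omega[\cW_N^+]\sim-\kappa^{-1}\caph(V)\,N^{d-2}(\log N)^2 .
\]
Abe \cite{Abe} proved that the largest resistance in a box of side $N$ has order $\log N$, but we are not aware of an earlier proof that the limit \eqref{eq:kappa} exists. The tail of the distance to infinity is the subject of the recent paper \cite{Ver}.

Cases (b) and (c) follow from a result that holds for every law as in (I). Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The annealed density of $\varphi_0$ is $\sff(s)=\bfE[\sigma_0^{-1}\phi(s/\sigma_0)]$. For real $N>0$ let $b_N$ be the unique positive solution of
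\begin{equation}\label{eq:bN}
N^2\,\sff(b_N)=b_N .
\end{equation}
It increases continuously to infinity. We write $V^\eps$ for the set of points at distance larger than $\eps$ from $V^c$, and $V_N^\eps=(NV^\eps)\cap\cC$.

\begin{theorem}\label{thm:iid}
Assume {\rm(I)}, and let $\overline\sigma_N=\max_{V_N}\sigma_x$. There is a constant $C$ such that, with $b_N^\pm=b_{N(\log N)^{\pm C}}$, the following holds for $\bbQ$-a.e.\ $\omega$, every $\eps>0$ and all large $N$:
\begin{align}
u_N&\ge\Big(1-\frac1{\log N}\Big)b_N^-&&\text{on }V_N^\eps,\label{eq:lowiid}\\
u_N&\le\Big(1+\frac1{\log N}\Big)\max\big\{b_N^+,\,C\overline\sigma_N\sqrt{\log\log N}\big\}&&\text{on }\cC.\label{eq:upiid}
\end{align}
If $b_{N\log N}\sim b_N$, then Theorem~\ref{thm:main}, i) holds with $\ell_N=b_N$.
\end{theorem}

A term involving $\overline\sigma_N$ is unavoidable, because $u_N(x)\ge\sqrt{2/\pi}\,\sigma_x$ on $V_N$. Even in the i.i.d.\ setting of \cite{CP}, these bounds sharpen ii): they give $u_N=b_N+o(1)$ in the bulk, see Remark~\ref{rem:final}.

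Some slow variation of the height is necessary for i). Indeed, if i) holds for $V$ and for $2V$ with the same sequence, then $\ell_{2N}\sim\ell_N$. Our last result describes a regime in which this fails. Put $\mu_x=\sum_y\omega_{x,y}$ and $\Psi=-\log\Phi$.

\begin{theorem}\label{thm:poly}
Let the conductances be i.i.d., with $t\mapsto\bbQ[\omega_e\le t]$ regularly varying at $0$ with index $\gamma>0$, and let $\partial V$ have zero Lebesgue measure. Put $\beta=4d\gamma$ and define $L_N>0$ by $N^2\bfE[\Psi(L_N\sqrt{\mu_0})]=L_N^2$. Then $L_N=N^{2/(2+\beta)+o(1)}$ and, for $\bbQ$-a.e.\ $\omega$,
\[
\lim_{N\to\infty}\frac1{N^{d-2}L_N^2}\log\bbP^\omega[\cW_N^+]=-\cJ(V),\qquad \cJ(V)=\min_v\Big\{\frac12\bfD(v)+\int_Vv^{-\beta}\Big\},
\]
where $v$ ranges over the non-negative functions in the homogeneous Sobolev space $\dot H^1(\bbR^d)$.
\end{theorem}

Here the field pays as much for the constraint at weakly attached sites as for its global lift. A competition of the same type, with an exponential potential, appears in \cite{LS} for the homogeneous field above a moving wall.
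\medskip

Let us comment on the proofs. The function $u_N$ is the potential of a measure $\rho_N$ on $V_N$, the harmonicity defect of \cite{DG,CP}. Those papers bound $\rho_N$ from above, using the Brascamp--Lieb inequality. Our main observation is a matching \emph{lower} bound, valid on any transient network. Informally, the two bounds say that $\rho_N(x)$ behaves like the density of $\varphi_x$ under $\bbP^\omega$ at height $u_N(x)$. Thus $u_N$ nearly solves a semilinear equation, and \eqref{eq:bN} balances its two sides. We find the height by comparison arguments, without coarse graining the field, and then deduce i) from ii). This reverses the order of \cite{BDZ,CP}.

For \eqref{eq:kappa} we place two regions of large resistance in series. The obstacle is that the points to be joined may be buried inside these regions. We uncover them by inserting a few layers of the lattice.

Section~\ref{sec:not} collects notation and results on the Green function. Section~\ref{sec:det} contains the two bounds on $\rho_N$. The conditioned expectation is studied in Section~\ref{sec:exp} and the probability of $\cW_N^+$ in Section~\ref{sec:prob}. Section~\ref{sec:kappa}, which uses only Section~\ref{sec:not}, proves \eqref{eq:kappa}. Section~\ref{sec:path} proves iii) and ends with a discussion.

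The letters $c,C$ denote positive constants that may change from line to line, while numbered constants are fixed. All of them may depend on $d$, $\bbQ$ and $V$.

\section{Notation and preliminary results}\label{sec:not}

Distances are measured in the supremum norm $|\cdot|$, and $B(x,n)$ is the closed ball in $\bbZ^d$. In statements about the field or about potentials, sets are tacitly intersected with $\cC$. We write $\langle\nu,f\rangle=\sum_x\nu(x)f(x)$, and $|\nu|$ for the mass of a measure $\nu$.

Let $g_U$ be the Green function killed outside $U$, and put $G\nu=\sum_xg(\cdot,x)\nu(x)$ and $G_U\nu=\sum_xg_U(\cdot,x)\nu(x)$. Let $\eta_{x,n}$ be the exit distribution from $B(x,n)$ of the walk started at $x$. The variance $\sigma_{x,n}^2=g_{B(x,n)}(x,x)$ is the resistance from $x$ to $B(x,n)^c$, and we set it to $\infty$ if no open path joins them. For finite $A\subseteq\cC$, we denote by $e_A$, $h_A=Ge_A$ and $\capa(A)=|e_A|$ the equilibrium measure, potential and capacity.

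We use the \emph{domination principle}: if $\nu\geq0$ is finitely supported, $v\ge0$ is superharmonic in $U$, and $G_U\nu\le v$ on the support of $\nu$, then $G_U\nu\le v$ on $U$. We also use the Dirichlet principle. With $\cE(f)=\sum_e\omega_e|\nabla f(e)|^2$, it gives
\begin{equation}\label{eq:dir}
\sigma_x^2\ge f(x)^2/\cE(f)\qquad\text{for finitely supported }f.
\end{equation}

For finite $U$, the Markov property decomposes $\varphi=\xi^U+\psi^U$. Here $\xi^U$ is the harmonic extension of the values outside $U$, and $\psi^U$ is independent of these values and has covariance $g_U$. Gaussian vectors with non-negative covariances satisfy the FKG inequality \cite{Pitt}. If $\bbP^+$ is $\bbP^\omega$ conditioned on non-negativity in a finite set and $X$ is a finite linear combination of the $\varphi_x$, the Brascamp--Lieb inequality \cite{BL,DG} gives
\begin{equation}\label{eq:BL}
\Var^+X\le\Var X,\qquad \bbE^+[e^{X-\bbE^+X}]\le e^{\Var X/2}.
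\end{equation}
Finally, let $\nu$ be finitely supported, $E$ an event and $\theta\in(0,1)$. The Cameron--Martin formula and H\"older's inequality give $\bbP^\omega[\varphi+G\nu\in E]\le\bbP^\omega[E]^{1-\theta}\exp\{\frac{1-\theta}{2\theta}\langle\nu,G\nu\rangle\}$. Optimizing over $\theta$,
\begin{equation}\label{eq:shift}
\sqrt{-\log\bbP^\omega[E]}\le\sqrt{\tfrac12\langle\nu,G\nu\rangle}+\sqrt{-\log\bbP^\omega[\varphi+G\nu\in E]}.
\end{equation}
\smallskip

We rely on two facts about $g$. There are stationary random integers $R_x\ge1$, with $\bbQ[R_x>n]\le Ce^{-n^c}$, such that almost surely
\begin{align}
&c_1|x-y|^{2-d}\le g(x,y)\le c_2|x-y|^{2-d}&&\text{for }x,y\in\cC,\ |x-y|\ge R_x,\label{eq:G1}\\
&g(x,y)/\hg(x-y)\to1&&\text{for }x\in\cC,\text{ as }y\to\infty\text{ in }\cC.\label{eq:G2}
\end{align}
Under (I) this is \cite[Theorem 1.2]{ABDH}. For $x\notin\cC$ we let $R_x$ be one plus the diameter of the cluster of $x$, which has an exponential tail \cite[Chapter 8]{Gri}. Under (E), the Gaussian bounds of \cite{Del} give \eqref{eq:G1} with $R_x=1$. They also allow one to integrate the quenched local limit theorem of \cite{ADS} over time, which gives \eqref{eq:G2}.

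Put $r=r_N=\lceil(\log N)^{C_0}\rceil$, where $C_0\ge3$ is so large that $\bbQ[R_0>r]\le N^{-10d}$ for large $N$. Almost surely, for large $N$,
\begin{equation}\label{eq:Rr}
R_x\le r\quad\text{for all }x\in B(0,N^2).
\end{equation}
If $x\in\cC$ and $R_x\le n$, then \eqref{eq:G1} and the maximum principle give
\begin{equation}\label{eq:Geta}
G\eta_{x,n}(y)=g(x,y)-g_{B(x,n)}(x,y)\le c_2(|x-y|\vee n)^{2-d},\qquad 0\le\sigma_x^2-\sigma_{x,n}^2\le c_2n^{2-d}.
\end{equation}

The next lemma is a weak Harnack inequality.

\begin{lemma}\label{lem:harnack}
There are constants $K\in\mathbb N$ and $c_3>0$ with the following property. Suppose that $R_y\le n$ on $B(z,2n)$. Then $g\ge c_3n^{2-d}$ on $B(z,2n)^2$. Moreover, if $\eta$ is a probability measure on $B(z,2n)$, and $v$ is non-negative on $B(z,Kn)$ and superharmonic in $B(z,Kn-1)$, then
\[
\min_{B(z,2n)}v\ge\frac{c_3n^{2-d}}{\|G\eta\|_\infty}\langle\eta,v\rangle .
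\]
\end{lemma}

\begin{proof}
Fix $y\in B(z,2n)$. By \eqref{eq:G1} and the minimum principle, $g(y,\cdot)\ge c_1(6n)^{2-d}$ on $B(z,3n)$. Outside $D=B(z,Kn-1)$ we have $g(y,\cdot)\le c_2((K-2)n)^{2-d}$. Hence, for $K$ large, $g_D(y,\cdot)\ge c_3n^{2-d}$ on $B(z,2n)$. By domination, $G_D\eta\le c_3^{-1}n^{d-2}\|G\eta\|_\infty\,g_D(y,\cdot)$ on $D$. On $D$ we can write $v=G_D\nu$ with $\nu\ge0$. Integrating the last inequality against $\nu$ proves the claim.
\end{proof}

Suppose in addition that $z\in\cC$ and that $v$ is harmonic in $B(z,Kn)$. Applying the lemma with $\eta=\eta_{z,n}$ to $v-\min v$ and to $\max v-v$, we get
\begin{equation}\label{eq:osc}
\osc_{B(z,n)}v\le(1-c)\osc_{B(z,Kn)}v .
\end{equation}

\begin{lemma}\label{lem:hom}
The following statements hold almost surely.
\begin{enumerate}[label=\rm(\arabic*)]
\item For every $\delta>0$, $g(x,y)/\hg(x-y)\to1$ as $N\to\infty$, uniformly over $x,y\in\cC$ with $|x|\le N/\delta$ and $|x-y|\ge\delta N$.
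\item Let $f\ge0$ be Riemann integrable with compact support. There are measures $\nu_N$ on $\{x\in\cC:f(x/N)>0\}$ such that $N^{2-d}\sum_x\nu_N(x)\delta_{x/N}\to f\,\De x$ weakly and $\sup_{y\in\cC}|G\nu_N(y)-\hg*f(y/N)|\to0$.
\item For every $\delta>0$ there is $\eps>0$ such that, for large $N$ and $A\in\{V_N^\eps,V_N\}$,
\[
\sup_{y\in\cC}|h_A(y)-\hh_V(y/N)|\le\delta,\qquad|N^{2-d}\capa(A)-\caph(V)|\le\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\eps>0$. By \eqref{eq:G2}, for large $k$ there is a positive density of sites $x'\in\cC$ such that $|g(x',y)/\hg(x'-y)-1|\le\eps$ whenever $|x'-y|\ge k$. By the ergodic theorem, every $x$ with $|x|\le N/\delta$ lies within distance $o(N)$ of such an $x'$. On $B(x,\delta N/2)$ the function $g(\cdot,y)$ is harmonic and at most $C|x-y|^{2-d}$. Iterating \eqref{eq:osc} gives $g(x,y)-g(x',y)=o(|x-y|^{2-d})$, and (1) follows.

(2) Fix $k$ such that $\Sigma=\{x:\sigma_x\le k,\ R_x\le k\}$ has density $\theta>0$, and let $\nu_N=\theta^{-1}N^{-2}f(\cdot/N)\IND_\Sigma$. Weak convergence is the ergodic theorem. For $x\in\Sigma$ we have $g(x,y)\le C(1+|x-y|)^{2-d}$. So the sites within $\delta N$ of $y$ contribute at most $C\delta^2\|f\|_\infty$ to $G\nu_N(y)$. For the other sites we use (1).

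(3) By strong regularity, $\hh_V=\hh_{\overline V}$ is continuous \cite{PS}. Approximate $V$ from inside, and $\overline V$ from outside, by finite unions of closed cubes. Their capacities converge, and their potentials converge uniformly by Dini's theorem. Mollifying their equilibrium measures, we get continuous $f_\pm\ge0$ with compact support such that
\[
\hh_V-\delta/2\le\hg*f_-\le1,\qquad\hg*f_+\le\hh_V+\delta/2,\qquad\hg*f_+=1\text{ on }\overline V .
\]
We can also arrange that $|\int f_\pm-\caph(V)|\le\delta/2$ and that $f_-$ is supported in some $V^\eps$. Let $\nu_N^\pm$ be the measures from (2). By domination,
\[
(1-o(1))G\nu_N^-\le h_A\le(1+o(1))G\nu_N^+ .
\]
The identity $\langle e_A,G\nu\rangle=\langle\nu,h_A\rangle$ gives $(1-o(1))|\nu_N^-|\le\capa(A)\le(1+o(1))|\nu_N^+|$.
\end{proof}

\begin{lemma}\label{lem:conc}
Assume {\rm(I)}. Let $S$ be a finite sum of variables $Y_x\in[0,1]$, where $Y_x$ depends only on the edges touching $B(x,2r)$. For $\eps\in(0,1]$,
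\[
\bbQ\big[|S-\bfE S|>\eps\,\bfE S+r^{d+1}\big]\le2e^{-c\eps r}.
\]
\end{lemma}

\begin{proof}
Split the sum into $k\le Cr^d$ sums of independent terms. H\"older's inequality gives $\bfE e^{tS/k}\le\exp\{(e^t-1)\bfE S/k\}$ for real $t$. Take $t=\pm\eps$, and use $e^t-1\le t+t^2$ and Markov's inequality.
\end{proof}

Since $r\ge(\log N)^3$, the Borel--Cantelli lemma lets us apply this to polynomially many sums at once, almost surely for large $N$.

\section{Two-sided estimates for the harmonicity defect}\label{sec:det}

In this section the environment is fixed. We write $\bbP^+=\bbP^\omega[\,\cdot\,|\,\cW_N^+]$ and $u=u_N$. For $x\in V_N$ let $\rho(x)$ be the value at $0+$ of the density of $\varphi_x$ under $\bbP^+$, and let $\rho=0$ elsewhere. Gaussian integration by parts on the orthant $\cW_N^+$ gives
\begin{equation}\label{eq:uGrho}
u=G\rho .
\end{equation}
In particular $u$ is non-negative and superharmonic. By domination, for $S\subseteq V_N$ and $s>0$,
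\begin{equation}\label{eq:dom}
\big(\min_Su\big)h_S\le u\le\|u\|_\infty h_{V_N},\qquad\|u\|_\infty\le s+\max_{V_N}G(\rho\IND_{\{u>s\}}).
\end{equation}
For the last bound, note that $G(\rho\IND_{\{u\le s\}})\le s$ on $\{u\le s\}$, and hence everywhere.

The first part of the next proposition is a variant of \cite[Lemma 3.4]{DG} and \cite[Appendix B]{CP}. The second part is the new ingredient.

\begin{prop}\label{prop:key}
Let $x\in V_N$, $s>0$ and $m\ge1$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $u(x)\ge s$, then $\rho(x)\le s^{-1}t(1+t)e^{-t^2/2}$, where $t=s/\sigma_x$.
\item If $\langle\eta_{x,m},u\rangle\le s$, then $\rho(B(x,m))\ge\sigma_{x,m}^{-1}\phi(s/\sigma_{x,m})$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $g\ge0$, the probability of $\cW_N^+$ given $\varphi_x=a$ is non-decreasing in $a\ge0$. So the density of $\varphi_x$ under $\bbP^+$ at $a\geq0$ is at least $\rho(x)e^{-a^2/2\sigma_x^2}$. By \eqref{eq:BL},
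\[
\rho(x)\int_0^\infty e^{-sa/\sigma_x^2-a^2/2\sigma_x^2}\,\De a\le\bbE^+[e^{-s\varphi_x/\sigma_x^2}]\le e^{-su(x)/\sigma_x^2+t^2/2}\le e^{-t^2/2}.
\]
The integral equals $\sigma_x(1-\Phi(t))/\phi(t)$, which is at least $\sigma_x/(1+t)$.

(2) Put $U=B(x,m)$, $\sigma=\sigma_{x,m}$, $Z=\psi^U_x$ and $k=g_U(x,\cdot)/\sigma^2$. Under $\bbP^\omega$ the field $\chi=\varphi-Zk$ is independent of $Z$, and $\chi_x=\xi_x^U$. We have $k\ge0$ and $k(x)=1$. So, given $\chi$, the constraint on $Z$ is $Z\ge-\zeta$, where
\[
\zeta=\min\{\chi_y/k(y):y\in V_N,\ k(y)>0\}\le\xi_x^U .
\]
The function $M=\phi/\Phi$ is decreasing and convex on $\bbR$ \cite{Sam}. The formula for the mean of a truncated Gaussian gives $\bbE^+[Z\,|\,\chi]=\sigma M(\zeta/\sigma)\ge\sigma M(\xi_x^U/\sigma)$. Since $\bbE^+\xi_x^U=\langle\eta_{x,m},u\rangle\le s$, Jensen's inequality yields
\[
\bbE^+Z\ge\sigma M(s/\sigma)\ge\sigma\phi(s/\sigma).
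\]
On the other hand, by \eqref{eq:uGrho}, $\bbE^+Z=u(x)-\langle\eta_{x,m},u\rangle=G_U\rho(x)\le\sigma^2\rho(U)$.
\end{proof}

We now turn (2) into a lower bound on $u$. The iteration at the end of the proof plays the role of the solidification estimate in \cite[Section 4.2]{CP}.

\begin{prop}\label{prop:lower}
There is $C_1$ such that the following holds. Let $s,\eps>0$, $\Gamma\ge1$ and $1\le m<n\le\eps N/2$, and suppose that $R_y\le m$ within distance $2n$ of $V_N$. Let $0\le\alpha_x\le\sigma_{x,m}^{-1}\phi(s/\sigma_{x,m})$. Suppose that for all $z\in V_N^{\eps/2}$ and $y\in\bbZ^d$,
\begin{equation}\label{eq:alpha}
\alpha(B(z,n))\ge C_1m^dn^{d-2}s,\qquad\sum_{x\in B(z,n)}\frac{\alpha_x}{(1+|x-y|)^{d-2}}\le\Gamma\,\frac{\alpha(B(z,n))}{n^{d-2}}.
\end{equation}
Then $u\ge s\big(1-(1-c/\Gamma)^{\lfloor\eps N/2Kn\rfloor}\big)$ on $V_N^\eps$.
\end{prop}

\begin{proof}
Let $z\in V_N^{\eps/2}$ satisfy $u(z)<s$. By \eqref{eq:uGrho} and Lemma~\ref{lem:harnack}, $\rho(B(z,2n))\le c_3^{-1}n^{d-2}s$. Call $x\in B(z,n)$ \emph{low} if $\langle\eta_{x,m},u\rangle\le s$. Proposition~\ref{prop:key}, (2) gives
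\[
\sum_{x\text{ low}}\alpha_x\le(2m+1)^d\rho(B(z,2n))\le\tfrac12\alpha(B(z,n)),
\]
provided $C_1=2\cdot3^d/c_3$. Let $\eta$ be the average of $\eta_{x,m}$, with weights $\alpha_x$, over the sites of $B(z,n)$ that are not low. Then $\langle\eta,u\rangle\ge s$. Also $\|G\eta\|_\infty\le C\Gamma n^{2-d}$, by \eqref{eq:Geta} and \eqref{eq:alpha}. Lemma~\ref{lem:harnack}, applied to $u-\min_{B(z,Kn)}u$, shows that
\[
s-u(z)\le(1-c/\Gamma)\max_{B(z,Kn)}(s-u).
\]
Starting from a point of $V_N^\eps$, we can repeat this step $\lfloor\eps N/2Kn\rfloor$ times with centers in $V_N^{\eps/2}$. Since $s-u\le s$, the claim follows.
\end{proof}

\section{The height of the conditioned field}\label{sec:exp}

\subsection{Ergodic environments}

We show that in case (a), almost surely, for every small $\eps>0$,
\begin{equation}\label{eq:height}
\min_{V_N^\eps}u_N\sim\|u_N\|_\infty\sim\ell_N .
\end{equation}
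Fix $\delta\in(0,1)$. Take first $s=(1+\delta)\ell_N$. Since $\sigma_x^2\le\overline g$, Proposition~\ref{prop:key}, (1) gives $\rho\le N^{-2}$ on $\{u_N>s\}$ for large $N$. As $G\IND_{V_N}\le CN^2$, it follows from \eqref{eq:dom} that $\|u_N\|_\infty\le s+C$.

Now take $s=(1-\delta)\ell_N$. Fix $m$ such that $\Sigma=\{x:\sigma_{x,m}^2\ge(1-\delta)\overline g\}$ has density $\theta>0$. The weights $\alpha=(2\pi\overline g)^{-1/2}N^{-2+2\delta}\IND_\Sigma$ are admissible in Proposition~\ref{prop:lower}. Let $n=\lfloor N/j\rfloor$, with $j$ large and fixed. By the ergodic theorem, for large $N$ every box $B(z,n)$, $z\in V_N$, contains at least $\theta n^d/2$ points of $\Sigma$. Hence \eqref{eq:alpha} holds for large $N$ with $\Gamma=C/\theta$, which does not depend on $j$. We let $N\to\infty$, then $j\to\infty$ and then $\delta\to0$, and obtain \eqref{eq:height}.

\subsection{Independent conductances}

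\begin{proof}[Proof of \eqref{eq:lowiid} and \eqref{eq:upiid}]
For $s\ge1$ put $Y_x=(s/\sigma_{x,r})\phi(s/\sigma_{x,r})\in[0,1]$, and define $\widehat Y_x$ in the same way with $\sigma_x$ in place of $\sigma_{x,r}$. If $R_x\le r$ and $N$ is large, then
\begin{equation}\label{eq:Y}
Y_x\le2\widehat Y_x+N^{-3},\qquad\widehat Y_x\le2Y_x+N^{-3}.
\end{equation}
Indeed, both variables vanish if $x\notin\cC$, and both are at most $N^{-3}$ if $s/\sigma_x\ge3\sqrt{\log N}$. In the remaining case $\sigma_x^2\ge1/(9\log N)$. Then \eqref{eq:Geta} gives $\sigma_{x,r}^2/\sigma_x^2=1-O(\log N/r)$, so that $Y_x/\widehat Y_x=1+O((\log N)^2/r)$. Taking expectations in \eqref{eq:Y},
\begin{equation}\label{eq:EY}
\tfrac12s\sff(s)-N^{-3}\le\bfE Y_0\le2s\sff(s)+2N^{-3}.
\end{equation}
Since $b_N$ is increasing, it is enough to prove the two bounds with $b_N^\pm=b_{Nr^{\pm(d+1)}}$.

\emph{Lower bound.} Take $s=b_N^-$, $m=r$, $n=\lfloor N/r\rfloor$ and $\alpha_x=Y_x/s$. By \eqref{eq:bN} and \eqref{eq:EY}, $n^2\bfE Y_0\ge s^2r^{2d}/4$. So Lemma~\ref{lem:conc} shows that, for large $N$, all $z\in V_N$ and all $y\in B(z,2n)$,
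\[
\sum_{x\in B(z,n)}Y_x\ge n^d\,\bfE Y_0,\qquad\sum_{x\in B(z,n)}\frac{Y_x}{(1+|x-y|)^{d-2}}\le Cn^2\,\bfE Y_0 .
\]
For $y\notin B(z,2n)$ the second condition in \eqref{eq:alpha} is trivial. Thus \eqref{eq:alpha} holds with a constant $\Gamma$. Proposition~\ref{prop:lower} gives $u_N\ge s(1-e^{-c\eps r})$ on $V_N^\eps$, which implies \eqref{eq:lowiid}.

\emph{Upper bound.} Take $s=b_N^+$ and $s'=\max\{s,C_2\overline\sigma_N\sqrt{\log\log N}\}$. For $y\in V_N$ we estimate $G(\rho\IND_{\{u_N>s'\}})(y)$. Proposition~\ref{prop:key}, (1) at height $s$, together with \eqref{eq:Y}, gives
\[
\rho(x)\le Cs^{-1}\sqrt{\log N}\,(Y_x+N^{-3})\qquad\text{on }\{u_N>s'\}.
\]
We apply Lemma~\ref{lem:conc} to the variables $(r^{d+2}/|x-y|)^{d-2}Y_x$, for $x\in NV$ with $|x-y|\ge r^{d+2}$. By \eqref{eq:G1} and \eqref{eq:EY}, these sites contribute at most
\[
Cs^{-1}\sqrt{\log N}\,\big(N^2\bfE Y_0+r^{-1}\big)\le Cs^{-1}\sqrt{\log N}\,\big(s^2r^{-2d-2}+r^{-1}\big)\le\frac s{2\log N}.
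\]
For the other sites we use $g(x,y)\le\sigma_x^2$ and Proposition~\ref{prop:key}, (1) at height $s'$. With $t=s'/\sigma_x\ge1$,
\[
g(x,y)\rho(x)\le2s'e^{-t^2/2}\le2s'(\log N)^{-C_2^2/2}.
\]
There are at most $Cr^{d(d+2)}$ such sites, so for $C_2$ large they contribute at most $s'/(2\log N)$. Now \eqref{eq:upiid} follows from \eqref{eq:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, ii)]
In case (b) we have $\overline g<\infty$ by Rayleigh monotonicity, and $\log\sff(s)\sim-s^2/2\overline g$.

In case (c), \eqref{eq:kappa} implies $\log\sff(s)\sim-\sqrt{2\kappa}\,s$. For the lower bound, restrict the expectation to $\{t\le\sigma_0^2<2t\}$ with $t=s/\sqrt{2\kappa}$. For the upper bound, use $\sigma_0^2\ge1/2d$ and
\[
e^{-s^2/2\sigma_0^2}\le e^{-\sqrt{2\kappa'}s}e^{\kappa'\sigma_0^2},\qquad\kappa'<\kappa .
\]
Moreover, $\overline\sigma_N^2\le C\log N$ for large $N$, by \eqref{eq:kappa} and the Borel--Cantelli lemma.

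In both cases, therefore, $b_N^\pm\sim b_N\sim\ell_N$ and $\overline\sigma_N\sqrt{\log\log N}=o(\ell_N)$. So \eqref{eq:height} holds in all three cases. We conclude with \eqref{eq:dom} for $S=V_N^\eps$ and Lemma~\ref{lem:hom}, (3).
\end{proof}

\section{The probability of the hard wall event}\label{sec:prob}

\subsection{The capacitary regime}

\begin{proof}[Proof of Theorem~\ref{thm:main}, i) and of the last claim of Theorem~\ref{thm:iid}]
We work either in case (a), or under (I) with $\ell_N=b_N\sim b_{N\log N}$. The latter covers (b) and (c), and by iteration it implies $b_N^\pm\sim b_N$.

\emph{Upper bound.} Let $S=V_N^\eps$ and $s=\min_Su_N$. By \eqref{eq:height} or \eqref{eq:lowiid}, $s\ge(1-o(1))\ell_N$. Jensen's inequality under $\bbP^+$ gives
\[
e^{s^2\capa(S)/2}=\bbE^\omega\big[e^{s\langle e_S,\varphi\rangle}\big]\ge\bbP^\omega[\cW_N^+]\,e^{s\langle e_S,u_N\rangle}\ge\bbP^\omega[\cW_N^+]\,e^{s^2\capa(S)}.
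\]
The upper bound follows from Lemma~\ref{lem:hom}, (3).

\emph{Lower bound.} As in \cite{BDZ,CP}, we shift the field by $sh_{V_N}$. By \eqref{eq:shift} and the FKG inequality,
\[
\sqrt{-\log\bbP^\omega[\cW_N^+]}\le s\sqrt{\capa(V_N)/2}+\Big(\sum_{x\in V_N}\Psi(s/\sigma_x)\Big)^{1/2}.
\]
It remains to find $s\sim\ell_N$ for which the sum is $o(N^{d-2}s^2)$. Recall that $\Psi(t)\le2(1-\Phi(t))\le e^{-t^2/2}$ for $t\ge0$. In case (a) we take $s=\ell_N$, and the sum is $O(N^{d-2})$.

Under (I) we have $b_{3N}\le2b_N$ for large $N$. By \eqref{eq:bN}, this gives $\sff(2s)\le\frac29\sff(s)$ for large $s$, and therefore
\[
\bfE[\Psi(s/\sigma_0);0\in\cC]\le2\int_s^\infty\sff\le4s\sff(s).
\]
For $2^{k-1}<N\le2^k$ we take $s=s_k=b_{k2^k}$, so that $s\sim b_N$. The sum is at most
\[
S_k=\sum_{x\in B(0,C2^k)\cap\cC}\Psi(s_k/\sigma_x),\qquad\text{and}\qquad\bfE S_k\le Ck^{-2}2^{k(d-2)}s_k^2 .
\]
As $\sum_kk^{-2}<\infty$, almost surely $S_k=o(2^{k(d-2)}s_k^2)$.
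\end{proof}

\subsection{Polynomial tails}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Here $\cC=\bbZ^d$. We use standard facts on regular variation from \cite[Chapter 1]{BGT}. By Karamata's Tauberian theorem, $\bbQ[\mu_0\le t]$ is regularly varying at $0$ with index $2d\gamma$. Recall that $M=\phi/\Phi=-\Psi'$. By Potter's bounds,
\[
F(s)=\bfE[\Psi(s\sqrt{\mu_0})]=\int_0^\infty M(t)\,\bbQ[\mu_0\le t^2/s^2]\,\De t
\]
is regularly varying at infinity with index $-\beta$. Since $F$ is convex, $-sF'(s)\sim\beta F(s)$. In particular $L=L_N=N^{2/(2+\beta)+o(1)}$. Put $\cN=N^{d-2}L^2=N^dF(L)$.

A minimizer $v$ for $\cJ(V)$ exists by the direct method. Non-negative perturbations show that $v$ is superharmonic. As it is not zero, it is bounded away from zero on compact sets, so perturbations of either sign are allowed. Thus $v=\hg*f$, where $f=\beta v^{-\beta-1}\IND_V$ is bounded. Hence $v$ is continuous and $\bfD(v)=\int fv$.

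\emph{Step 1: the traps.} Fix $0<\delta<1/(2d+1)$, and call an edge \emph{weak} if $\omega_e\le L^{-2+2\delta}$. Call $x$ \emph{crowded} if more than $2d$ weak edges touch $B(x,2r)$. This has probability at most $L^{-(2d+1)(2-2\delta)\gamma+o(1)}\le N^{-c}F(L)$. By Lemma~\ref{lem:conc}, $V_N$ contains $o(\cN)$ crowded sites.

Let $T$ be the set of sites of $V_N$ that are not crowded and whose $2d$ edges are all weak. Distinct points of $T$ are more than $2r$ apart. Let $y$ be a neighbor of a point of $T$, or a point of $V_N\setminus T$ that is not crowded. Then $y$ has an edge that is not weak. A finite connected set with at least two vertices has more than $2d$ boundary edges. So $y$ is joined to $B(y,r)^c$ by edges that are not weak, and \eqref{eq:Geta} gives, for large $N$,
\begin{equation}\label{eq:shallow}
\sigma_y^2\le(2r+1)^dL^{2-2\delta}+c_2\le L^{2-\delta}.
\end{equation}
For $x\in T$ we have $\varphi_x=\xi_x+\psi_x$, where $\xi_x=\mu_x^{-1}\sum_y\omega_{x,y}\varphi_y$. The $\psi_x$ are independent, have variance $1/\mu_x$, and are independent of the field outside $T$. By \eqref{eq:shallow}, $\Var\xi_x\le L^{2-\delta}$.

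Put $s_x=Lv(x/N)$ and $\nu_x=\sqrt{\mu_x}\,M(s_x\sqrt{\mu_x})$. Then $\nu_x\le C/L$, and $\bfE\nu_x=-F'(s_x)\sim LN^{-2}f(x/N)$ uniformly on $V_N$. For each fixed $\theta>0$ we claim that
\begin{equation}\label{eq:LLN}
\frac1\cN\sum_{x\in T}\Psi(\theta s_x\sqrt{\mu_x})\to\theta^{-\beta}\int_Vv^{-\beta},\qquad\frac L\cN\sum_{x\in T}\nu_x\delta_{x/N}\to f\,\De x\quad\text{weakly}.
\end{equation}
With $V_N$ in place of $T$, this follows from Lemma~\ref{lem:conc}. The crowded sites contribute $o(1)$. The other sites of $V_N\setminus T$ have $\mu_x>L^{-2+2\delta}$, so their terms are smaller than any power of $1/N$.

\emph{Step 2: lower bound.} Let $\theta\in(0,1)$. The event $\cW_N^+$ contains the intersection of the independent events
\[
E=\{\varphi\ge0\text{ on }V_N\setminus T,\ \xi_x\ge\theta s_x\text{ for }x\in T\},\qquad E'=\{\psi_x\ge-\theta s_x\text{ for }x\in T\}.
\]
The probability of $E'$ is given by \eqref{eq:LLN}. To estimate that of $E$, take $\nu_N$ from Lemma~\ref{lem:hom}, (2) for the function $f$, and shift the field by $LG\nu_N=Lv(\cdot/N)+o(L)$. After the shift, each constraint in $E$ is implied by a centered Gaussian variable exceeding $-c(\theta)L$. These variables are positively correlated. Apart from $o(\cN)$ of them, their variances are at most $L^{2-\delta}$. By FKG, $-\log\bbP^\omega[\varphi+LG\nu_N\in E]=o(\cN)$. So \eqref{eq:shift} gives $-\log\bbP^\omega[E]\le(\frac12\bfD(v)+o(1))\cN$. Letting $\theta\to1$ proves the lower bound.

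\emph{Step 3: upper bound.} We keep only the constraints on $T$, and bound the convex function $\Psi$ by its tangent lines:
\begin{align*}
\bbP^\omega[\cW_N^+]&\le\bbE^\omega\exp\Big\{-\sum_{x\in T}\Psi(\xi_x\sqrt{\mu_x})\Big\}\\
&\le\exp\Big\{-\sum_{x\in T}\big(\Psi(s_x\sqrt{\mu_x})+\nu_xs_x\big)+\frac12\Var\sum_{x\in T}\nu_x\xi_x\Big\}.
\end{align*}
The diagonal terms of the variance sum to at most $CL^{1-\delta}\sum_T\nu_x=o(\cN)$. For $x\ne y$ in $T$, the covariance of $\xi_x$ and $\xi_y$ is $g(x,y)\le c_2|x-y|^{2-d}$. By Lemma~\ref{lem:conc}, uniformly in $y\in V_N$,
\[
\sum_{x\in V_N,\ |x-y|\le\eps N}\nu_x(1+|x-y|)^{2-d}\le C\eps^2L+Cr^{d+1}/L .
\]
So the pairs at distance at most $\eps N$ contribute at most $(C\eps^2+o(1))\cN$. For the other pairs we use Lemma~\ref{lem:hom}, (1) and \eqref{eq:LLN}. Thus the variance is $(\int f\,(\hg*f)+o(1))\cN=(\bfD(v)+o(1))\cN$. By \eqref{eq:LLN}, the exponent divided by $\cN$ tends to
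\[
-\int_Vv^{-\beta}-\int fv+\tfrac12\bfD(v)=-\cJ(V).\qedhere
\]
\end{proof}

\section{The tail of the variance on the percolation cluster}\label{sec:kappa}

In this section we are in case (c), and we prove \eqref{eq:kappa}. Put $q(t)=\bbQ[t\le\sigma_0^2<\infty]$. Consider a straight open segment from the origin to an infinite cluster in a half-space \cite[Chapter 7]{Gri}, with all other edges along the segment closed. This shows that
\begin{equation}\label{eq:qlow}
q(t)\ge e^{-Ct},\qquad t\ge1 .
\end{equation}
Throughout, $t$ is large, and
\[
\delta=\frac1{100d},\qquad\tau=t^{1-\delta},\qquad n=\lceil t^{1+2\delta}\rceil,\qquad w=\lceil t^{1-2\delta}\rceil,\qquad5\tau\le s\le t .
\]

\begin{prop}\label{prop:super}
We have $q(s+t-12\tau)\ge e^{-C\tau}q(s)q(t)$.
\end{prop}

\begin{proof}[Proof of \eqref{eq:kappa}, given Proposition~\ref{prop:super}]
The argument is a variant of the near-subadditivity lemma of \cite{dBE}. For a large constant $A$, put
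\[
I(t)=-\log q(t+At^{1-\delta})+At^{1-\delta}.
\]
If $t/2\le s\le t$, then $s^{1-\delta}+t^{1-\delta}-(s+t)^{1-\delta}\ge ct^{1-\delta}$. So the proposition and the monotonicity of $q$ give $I(s+t)\le I(s)+I(t)$ for such $s$ and large $t$. Splitting $k$ into $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, we get $I(kt)\le kI(t)$ by induction. As $I$ is increasing, $\limsup_{t'\to\infty}I(t')/t'\le I(t)/t$ for every large $t$. Hence the limit $\kappa$ exists, and it is finite by \eqref{eq:qlow}.

By \cite[Theorem 1.1]{Abe}, almost surely for large $N$, any two points of the largest cluster in $B(0,2N)$ are at resistance at most $C\log N$. This cluster contains $\cC\cap B(0,N)$ for large $N$. Comparing with a fixed site of $\cC$, we find $\sigma_x^2\le C_3\log N$ on $\cC\cap B(0,N)$ for large $N$, with $C_3$ deterministic. Suppose that $\kappa=0$. By \eqref{eq:Geta}, the local event $\{2C_3\log N\le\sigma_{x,r}^2<\infty\}$ would then have probability $N^{-o(1)}$. By independence it would occur at some $x\in B(0,N)$ with probability tending to one. By \eqref{eq:Rr} such an $x$ belongs to $\cC$, which is a contradiction.
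\end{proof}

\subsection{A test function and a path}

For $f:\bbZ^d\to\bbR$, let $\cT(f)=\sum_e(|\nabla f(e)|\wedge1)^2$. This sum runs over all edges, whereas $\cE(f)$ involves only the open ones.

\begin{lemma}\label{lem:regular}
With probability at least $q(s)/2$, there are a function $f\ge0$ supported in $B(0,t^C)$, and a self-avoiding open path $\gamma\subseteq B(0,n)$ from $0$ to $\{|y|=n\}$ of length at most $Cn$, such that
\[
f(0)=s-1,\quad\cE(f)\le s,\quad|\nabla f|\le1\text{ on open edges},\quad\cT(f)\le t^{1+\delta},\quad\min_\gamma f<1 .
\]
\end{lemma}

\begin{proof}
We work on $\{s\le\sigma_0^2<\infty\}$. By \eqref{eq:qlow}, we may discard finitely many events of probability $e^{-t\log t}$ or less.

On $\cC$ let $f=(s\,g(0,\cdot)/\sigma_0^2-1)_+$. The unit current from $0$ to infinity has energy $\sigma_0^2$ and is at most one on each edge. This gives the first three properties on $\cC$. We may assume $R_0\le t^{C}$, so that $f$ vanishes outside $B(0,t^{C})$ by \eqref{eq:G1}.

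Put $L=\lceil(\log t)^2\rceil$, and call a cluster \emph{large} if its diameter is at least $L$. Set $f=0$ on the finite large clusters. On any other finite cluster let $f$ be constant. Its value is that of $f$ at a nearest vertex of a large cluster, if there is one within distance $L+1$, and zero otherwise. This does not change $\cE(f)$, and enlarges the support by at most $3L$.

Call $z$ \emph{good} if $B(z,L)$ meets a large cluster, and any two vertices of $B(z,5L)$ in large clusters are joined by an open path in $B(z,10L)$. This event is determined in $B(z,10L)$, and it fails with probability at most $e^{-cL}$ \cite{PP}. If $B(0,t^C)$ contains more than $t(41L)^d$ bad sites, then $\lceil t\rceil$ of them are at mutual distance larger than $20L$. This has probability at most $(t^{C}e^{-cL})^{t}$, so we may assume that it does not happen.

Let $e$ be an edge at a good site $z$. The values of $f$ at the ends of $e$ are also taken at two vertices joined by an open path in $B(z,10L)$. By the Cauchy--Schwarz inequality, $|\nabla f(e)|^2$ is at most $CL^d$ times the energy of $f$ in that box. Summing over the edges, $\cT(f)\le CL^{2d}t\le t^{1+\delta}$.

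Let $\gamma$ be a shortest open path from $0$ to $\{|y|=n\}$. By \cite[Theorem 1.1]{AP}, its length is at most $Cn$, outside an event of probability $e^{-cn}$. As $d\ge3$, the path meets $n$ parallel two-dimensional lattice planes. Suppose that $f\ge1$ on $\gamma$. In each of these planes, $f\wedge1$ takes the value one and vanishes outside $B(0,t^C)$, so its Dirichlet sum is at least $c/\log t$. Then $\cT(f)\ge cn/\log t$, which contradicts the bound on $\cT(f)$.
\end{proof}

\subsection{Exposing an endpoint}

Let $\square=\{1,\dots,w\}^3\times\{0\}^{d-3}$. We say that an endpoint $a$ of a path $\gamma$ is \emph{exposed} if, for at least nine tenths of the points $z\in\square$, there is a lattice path $P(z)$ from $a$ to $z$, of length at most $5w$, that meets $\gamma$ only at $a$. The path $P(z)$ need not be open.

\begin{lemma}\label{lem:expose}
For each of the conditions {\rm(A)} and {\rm(B)} below, there is a deterministic site $a$ such that the following event has probability at least $e^{-\tau}q(s)$. There are $f\ge0$ supported in $B(0,t^C)$, with $\cE(f)\le s+\tau$ and $\cT(f)\le2t^{1+\delta}$, and a self-avoiding open path $\gamma$ of length at most $Cn$ with exposed endpoint $a$, such that
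\begin{itemize}
\item[(A)] $f(a)\ge s-\tau$, and $\gamma$ has diameter at least $n/2$; or, respectively,
\item[(B)] $f(a)\le3\tau$, $f\ge2\tau$ on $\gamma$, and $f=s-1$ at the other endpoint of $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $f$ and $\gamma$ from Lemma~\ref{lem:regular}. For (A), let $T$ consist of the first $\lfloor\tau/2\rfloor$ vertices of $\gamma$. For (B), let $T$ consist of the last $\lfloor\tau/2\rfloor$ vertices before $f$ first drops below $2\tau$. On $T$ we have $f\ge s-\tau$ in the first case and $f\le3\tau$ in the second.

\emph{Step 1: light hyperplanes.} Give each coordinate hyperplane $H$ the weight
\[
W(H)=|\gamma\cap H|+\sum_{e\subseteq H}(|\nabla f(e)|\wedge1)^2 .
\]
The weights of parallel hyperplanes sum to at most $Cn$. We claim that one of two alternatives holds.
\begin{itemize}
\item[(I$'$)] Some point of $T$ lies on two hyperplanes of weight at most $t^{1-3\delta}$.
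\item[(II$'$)] Some point of $T$ lies on a hyperplane of weight at most $t^{1/20}$.
\end{itemize}
In each direction, at most $Ct^{5\delta}$ hyperplanes have weight above $t^{1-3\delta}$. If (I$'$) fails, every point of $T$ lies on $d-1$ of these. Then $T$ is covered by $Ct^{5(d-1)\delta}$ lattice lines, and one line contains at least $ct^{1-(5d-4)\delta}$ points of $T$. Among the hyperplanes orthogonal to this line through these points, one has weight at most $Ct^{(5d-2)\delta}\le t^{1/20}$.

There are at most $Cn^d$ choices for the alternative, the point and the directions. We fix the most likely choice and apply a symmetry of the lattice. We may thus assume that the point of $T$ is the origin, and that the hyperplanes are $\{x_1=0\}$ and, in (I$'$), also $\{x_2=0\}$.

\emph{Step 2: inserting layers.} Write points as $(x_1,y)$ with $y=(x_2,\dots,x_d)$. For an integer $J\ge1$, let $\pi(x_1,y)$ equal $(x_1,y)$ if $x_1\le0$, $(0,y)$ if $0\le x_1\le J$, and $(x_1-J,y)$ if $x_1\ge J$. We define a new configuration. An edge contained in $\{x_1\le0\}$, or with an endpoint in $\{x_1>J\}$, receives the state of its image under $\pi$. The remaining edges are called \emph{new}, and receive independent Bernoulli states. The result again has law $\bbQ$.

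Replace $f$ by $f\circ\pi$. Stretch $\gamma$ accordingly, so that each of its edges from $(0,y)$ to $(1,y)$ becomes a straight \emph{strand} from $(0,y)$ to $(J+1,y)$. We require that the new edges on the strands are open, and that the new edges with $|\nabla(f\circ\pi)|>1$ are closed. With $W=W(\{x_1=0\})$, these are at most $JW$ conditions on new edges. So their conditional probability is at least $e^{-CJW}$. When they hold, the path is open, the gradient is still at most one on open edges, and $\cE$ and $\cT$ have increased by at most $JW$.

In case (I$'$) we do this with $J=1$. This at most doubles the weight of $\{x_2=0\}$, and we repeat the operation at that hyperplane, again with $J=1$. Put $k=1$. The path crosses $\{x_1=k\}$ only along edges in the first direction, so it avoids $\{x_1=k,\,x_2=1\}$.

In case (II$'$) we insert $J=2m+3$ layers, where $m=\lfloor t^{1/20}\rfloor$, and we bend the strands before imposing any condition. Let $j_1>j_2>\cdots$ be the distinct positive values of $x_2$ on the strands. There are at most $m$ of them. A strand with $x_2=j_i$ makes a step $+e_2$ in the layer $x_1=i+1$, and steps back in the layer $x_1=J-i$. The strands remain disjoint, because those with larger $x_2$ move earlier and return later. Put $k=m+2$. Then the path avoids $\{x_1=k,\,x_2=1\}$.

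In this case we require that the new edges of the bent path are open, and that all other edges at its vertices in the layers $2,\dots,J-1$ are closed. Among the remaining new edges, those with $|\nabla(f\circ\pi)|>1$ are required to be closed, as before. On the strand that starts at $(0,y)$, in the layers $2,\dots,J-1$, we reset the function to the value $f(0,y)$. The number of conditions, and the increase of $\cE$ and $\cT$, are at most $CJW\le Ct^{1/10}$.

\emph{Step 3: the connecting paths.} In both cases the new path meets $\{x_1=k\}$ in at most $t^{1-3\delta}$ points, none of which has $x_2=1$. The segment from $0$ to $ke_1$ is either part of the path or meets it only at $0$. Accordingly let $a=ke_1$ or $a=0$. The new function takes at $a$ the value that $f$ took at the chosen point of $T$.

Put $o=ke_1+e_2$. For $z\in\square$, join the points
\[
a,\quad ke_1,\quad o,\quad o+z_3e_3,\quad o+z_3e_3+z_2e_2,\quad o+z
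\]
by straight segments. The first three segments meet the path only at $a$. The fourth meets it for at most $t^{1-3\delta}$ values of $z_3$, and the fifth for at most $Cn$ pairs $(z_2,z_3)$. So the proportion of blocked points $z$ is at most $t^{1-3\delta}/w+Cn/w^2=o(1)$.

We translate by $-o$, and keep the part of the path after $a$ for (A), or before $a$ for (B). Fixing the more likely of the two values of $a$, we obtain the required event with probability at least $cn^{-d}e^{-Ct^{1-3\delta}}q(s)\ge e^{-\tau}q(s)$.
\end{proof}

\begin{lemma}\label{lem:cut}
With probability at least $e^{-2\tau}q(s)$, the event of Lemma~\ref{lem:expose}, {\rm(B)} holds and the cluster of $a$ has at most $t^{8/5}$ vertices.
\end{lemma}

\begin{proof}
Suppose that (B) holds. The $\ell^2$ Sobolev inequality on $\bbZ^d$, applied to $f\wedge1$, gives $|\{f\ge1\}|\le C\cT(f)^{d/(d-2)}\le Ct^{3+3\delta}$. Let $\tilde f=((f-1)_+/\tau)\wedge1$. Separating the edges with $|\nabla f|>1$ from the others,
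\[
\sum_e|\nabla\tilde f(e)|\le\cT(f)+\tau^{-1}\big(2d\,|\{f\ge1\}|\,\cT(f)\big)^{1/2}\le Ct^{1+3\delta}.
\]
The $\ell^1$ Sobolev inequality now gives $|\{f\ge\tau+1\}|\le Ct^{(1+3\delta)d/(d-1)}\le t^{8/5}$.

By the coarea formula and the Cauchy--Schwarz inequality, there is $\theta\in(\tau+1,2\tau)$ such that at most $C\tau^{-1}(t^{8/5}\cE(f))^{1/2}\le\sqrt t$ open edges leave $\{f>\theta\}$. We close these edges. This preserves (B), and confines the cluster of $a$ to $\{f>\theta\}$. We have changed at most $\sqrt t$ edges of $B(0,t^C)$, so the probability decreases by a factor of at most $e^{C\sqrt t\log t}\le e^\tau$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $\omega_1,\omega_2$ be independent with law $\bbQ$, and let $z_1,z_2$ be independent and uniform in $\square$. Put $v=z_2-z_1$. With probability at least $e^{-3\tau}q(s)q(t)$, the configuration $\omega_1$ satisfies the event of Lemma~\ref{lem:cut}, and $\omega_2$ satisfies that of Lemma~\ref{lem:expose}, (A) with $t$ in place of $s$. We mark the corresponding objects with the indices $1$ and $2$. Let $S$ be the cluster of $a_1$ in $\omega_1$.

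Given such $\omega_1$ and $\omega_2$, with probability at least $1/2$ the paths $P_i=P_i(z_i)$ exist and
\begin{equation}\label{eq:disjoint}
(S+v)\cap\gamma_2=(P_1+v)\cap\gamma_2=(\gamma_1+v)\cap P_2=\varnothing .
\end{equation}
Indeed, both paths exist with probability at least $4/5$. Once $z_1$ or $z_2$ is fixed, $v$ is uniform on $w^3$ points. So \eqref{eq:disjoint} fails with probability at most $C(t^{8/5}+w)n/w^3=o(1)$.

Define $\omega$ as the translate of $\omega_1$ by $v$ on the edges touching $S+v$, and as $\omega_2$ on all other edges. Given $z_1$ and $z_2$, this amounts to exploring the cluster of $a_1+v$ with one source of randomness and filling in the rest with another. Hence $\omega$ has law $\bbQ$. By \eqref{eq:disjoint}, both $\gamma_1+v$ and $\gamma_2$ are open in $\omega$.

The paths $P_1+v$ and $P_2$ both end at $z_2$. Their union therefore contains a self-avoiding path $P$ from $a_1+v$ to $a_2$. It has length at most $10w$, and it meets $\gamma_1+v$ and $\gamma_2$ only at its ends. We open the edges of $P$ and close all other edges at its interior vertices. There are at most $e^{Cw}$ possible paths $P$, and $Cw$ edges are changed. So this operation costs a factor of at most $e^{Cw}$ in probability.

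In the resulting configuration, consider the finitely supported function
\[
f=\begin{cases}f_2(a_2)&\text{on }P,\\ f_1(\cdot-v)-f_1(a_1)+f_2(a_2)&\text{on }(S+v)\setminus P,\\ f_2&\text{elsewhere.}\end{cases}
\]
An open edge that is not in $P$ avoids the interior of $P$, and lies either inside or outside $S+v$. Therefore $\cE(f)\le s+t+2\tau$. At the other endpoint $x$ of $\gamma_1+v$ we have $f(x)\ge s+t-5\tau$. By \eqref{eq:dir}, $\sigma_x^2\ge s+t-12\tau$.

Moreover, $x\in B(0,Cn)$, and the cluster of $x$ contains $\gamma_2$. A given site belongs to a finite cluster of diameter at least $n/2$ with probability at most $e^{-cn}$. A union bound over $x$ thus gives
\[
Cn^d\big(q(s+t-12\tau)+e^{-cn}\big)\ge e^{-C\tau}q(s)q(t).
\]
By \eqref{eq:qlow}, the term $e^{-cn}$ is negligible, and the proposition follows.
\end{proof}

\section{The local limit of the conditioned field}\label{sec:path}

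\begin{proof}[Proof of Theorem~\ref{thm:main}, iii)]
Fix $x_0\in\cC$ and put $a_N=u_N(x_0)$. We first show that
\begin{equation}\label{eq:flat}
u_N(x)-a_N\to0\qquad\text{for every }x\in\cC .
\end{equation}
The function $\hh_V$ is continuous and positive. So ii) gives $u_N\ge c\ell_N$ on $B(x_0,\sqrt N)$ for large $N$. In all three cases, $\sigma_y^2\le C\ell_N^2/\log N$ on this box. Proposition~\ref{prop:key}, (1) then gives $\rho\le N^{-c_4}$ there, for some $c_4\in(0,1)$.

Let $D=B(x_0,N^{c_4/2d})$ and write $u_N=G_D\rho+v$. We have $\|G_D\rho\|_\infty\le\sum_{y\in D}\sigma_y^2\rho(y)\to0$. The function $v$ is harmonic in $D$, and $0\le v\le\|u_N\|_\infty\le C\log N$. Iterating \eqref{eq:osc} from scale $r$ shows that its oscillation on $B(x_0,r)$ is at most $N^{-c}$. This proves \eqref{eq:flat}.

Now fix $U=B(x_0,k)$ and decompose $\varphi=\xi^U+\psi^U$. By \eqref{eq:flat} and \eqref{eq:BL}, for $x\in U$,
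\begin{equation}\label{eq:xi}
\limsup_{N\to\infty}\bbE^+\big[(\xi_x^U-a_N)^2\big]\le g(x,x)-g_U(x,x).
\end{equation}
Since $a_N\to\infty$, it follows that $\min_U\xi^U\to\infty$ in $\bbP^+$-probability. Under $\bbP^+$, given the field outside $U$, the local field $\psi^U$ is the Gaussian field with covariance $g_U$ conditioned on $\{\psi^U\ge-\xi^U\text{ on }U\cap V_N\}$. So its law converges in total variation to the unconditioned one.

Finally, $\varphi-a_N=\psi^U+(\xi^U-a_N)$. As $k\to\infty$ we have $g_U\to g$, and the right-hand side of \eqref{eq:xi} tends to zero. Hence the finite-dimensional distributions of $\varphi-a_N$ converge to those of $\bbP^\omega$.
\end{proof}

\begin{remark}\label{rem:final}
1) In case (b), the function $\sff(s)e^{s^2/2\overline g}$ is non-increasing. So \eqref{eq:bN} gives $b_{N'}^2-b_N^2\le4\overline g\log(N'/N)$ for $N'\ge N$. By Theorem~\ref{thm:iid}, almost surely for every small $\eps>0$,
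\[
\max_{x\in V_N^\eps}|u_N(x)-b_N|=O\Big(\frac{\log\log N}{\sqrt{\log N}}\Big).
\]
Thus, if $0\in V$, the random centering in iii) can be replaced by the deterministic number $b_N$.

2) Under (I), the proof of ii) applies with $\ell_N=b_N$ whenever $b_{N\log N}\sim b_N$ and, almost surely, $\overline\sigma_N\sqrt{\log\log N}=o(b_N)$.

3) Some questions remain open. For i.i.d.\ laws that satisfy neither $b_{N\log N}\sim b_N$ nor the hypothesis of Theorem~\ref{thm:poly}, we have the bounds \eqref{eq:lowiid} and \eqref{eq:upiid}, but not the exact asymptotics of $\log\bbP^\omega[\cW_N^+]$. In the setting of Theorem~\ref{thm:poly} we have not proved analogues of ii) and iii). Finally, $\kappa$ is obtained by subadditivity, and we have no formula for it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abe} Y.~Abe. Effective resistances for supercritical percolation clusters in boxes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 935--946.

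\bibitem{ABDH} S.~Andres, M.~T.~Barlow, J.-D.~Deuschel and B.~M.~Hambly. Invariance principle for the random conductance model. \emph{Probab. Theory Related Fields} 156 (2013), 535--580.

\bibitem{ADS} S.~Andres, J.-D.~Deuschel and M.~Slowik. Harnack inequalities on weighted graphs and some applications to the random conductance model. \emph{Probab. Theory Related Fields} 164 (2016), 931--977.

\bibitem{AP} P.~Antal and A.~Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996), 1036--1048.

\bibitem{BG} D.~Bertacchi and G.~Giacomin. Enhanced interface repulsion from quenched hard-wall randomness. \emph{Probab. Theory Related Fields} 124 (2002), 487--516.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BDZ} E.~Bolthausen, J.-D.~Deuschel and O.~Zeitouni. Entropic repulsion of the lattice free field. \emph{Comm. Math. Phys.} 170 (1995), 417--443.

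\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{dBE} N.~G.~de Bruijn and P.~Erd\H os. Some linear and some quadratic recursion formulas II. \emph{Indag. Math.} 14 (1952), 152--163.

\bibitem{CP} A.~Chiarini and E.~Pasqui. Hard wall repulsion for the discrete Gaussian free field in random environment on $\bbZ^d$, $d\ge3$. arXiv:2510.24562, 2025.

\bibitem{Del} T.~Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Rev. Mat. Iberoamericana} 15 (1999), 181--232.

\bibitem{DG} J.-D.~Deuschel and G.~Giacomin. Entropic repulsion for the free field: pathwise characterization in $d\ge3$. \emph{Comm. Math. Phys.} 206 (1999), 447--462.

\bibitem{FFM} N.~Feldheim, O.~Feldheim and S.~Muirhead. Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin. arXiv:2605.20587, 2026.

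\bibitem{Gri} G.~Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem{LM} J.~L.~Lebowitz and C.~Maes. The effect of an external field on an interface, entropic repulsion. \emph{J. Stat. Phys.} 46 (1987), 39--49.

\bibitem{LS} X.~Li and J.~Shi. Phase transitions in the hard-wall large deviations for the Gaussian free field. arXiv:2611.14448, 2026.

\bibitem{PP} M.~D.~Penrose and A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28 (1996), 29--52.

\bibitem{Pitt} L.~D.~Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.} 10 (1982), 496--499.

\bibitem{PS} S.~C.~Port and C.~J.~Stone. \emph{Brownian Motion and Classical Potential Theory}. Academic Press, 1978.

\bibitem{Sam} M.~R.~Sampford. Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.} 24 (1953), 130--132.

\bibitem{Ver} J.~Verges. Distribution tail of the distance to infinity in supercritical bond percolation. arXiv:2610.18033, 2026.

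\end{thebibliography}

\end{document}
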